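\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Norm-attaining operators of finite rank]{Norm-attaining operators of finite rank on Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Bishop--Phelps theorem, norm-attaining functionals are dense in the dual of every Banach space. We prove that on a real or complex Banach lattice containing no copy of $c_0$, the same is true for operators with values in any finite-dimensional normed space. Hence every finite-rank operator on such a lattice is a limit of norm-attaining ones, whichever lattice norm is chosen. This settles a problem of Johnson and Wolfe for all weakly sequentially complete Banach lattices. The error can be dominated by an arbitrarily small multiple of any positive functional that dominates the operator, and in this form the theorem characterizes the lattices without $c_0$. In the proof, an entropy estimate from optimal transport takes the place of the Radon--Nikod\'ym property.
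\end{abstract}

\maketitle

\section{Introduction}

An operator $T:X\to Y$ between Banach spaces \emph{attains its norm} if $\|Tx\|=\|T\|$ for some $x\in B_X$. Bishop and Phelps \cite{BP} proved that such operators are dense when $Y$ is the scalar field. Lindenstrauss \cite{Lin} showed that density fails for general $Y$, and Mart\'in \cite{Mar} that it may fail among compact operators. Whether every operator of \emph{finite rank} is a limit of norm-attaining operators is a question going back to Johnson and Wolfe \cite{JW}. It is presented as one of the major problems of the theory in \cite{KLMW}, and is listed as open in \cite{KLMR} even when $Y$ is the Euclidean plane.\smallskip

The answer is positive if $Y$ is finite-dimensional and polyhedral \cite{Lin}, or if $X$ has the Radon--Nikod\'ym property \cite{Bou}. It is also positive for the usual norms of $L_1(\mu)$ \cite{DU} and $C(K)$ \cite{JW}. Kadets, L\'opez, Mart\'in and Werner \cite{KLMW} recovered the last two results by proving that it suffices for $X^*$ to have a dense linear subspace of norm-attaining functionals. That condition depends on the particular norm of $X$.\smallskip

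In Banach lattices it is natural to ask for results that hold for every lattice norm. This is the point of view of Bilokopytov, Garc\'ia-S\'anchez, de Hevia, Mart\'inez-Cervantes and Tradacete \cite{BGHMT}, who continued the study of norm-attaining lattice homomorphisms begun in \cite{DMRR}. They proved that finite-rank lattice homomorphisms attain their norm on order continuous Banach lattices and on AM-spaces, and that in the second class a lattice renorming can destroy this property. (Their question on free Banach lattices has since been answered by Ma \cite{Ma}.) Here we deal with arbitrary finite-rank operators, which need not attain their norm, so that the problem becomes one of approximation.\smallskip

Our main result, stated in Section \ref{sec:KB}, is that \emph{on a Banach lattice without $c_0$, every finite-rank operator is a limit of norm-attaining operators of finite rank} (Theorem \ref{thm:main} and Corollary \ref{cor:main}). No assumption is made on the range, and positive operators can be approximated by positive ones. As far as we know, this is new already for lattice renormings of $L_1[0,1]$ and operators into the Euclidean plane. We deduce it from a theorem on closed solid subsets of $L_1(\mu)$ (Theorem \ref{thm:solid}).\smallskip

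The difficulty is that $T$ attains its norm only if $T^*\xi$ does so for some direction $\xi$ maximizing $\|T^*\xi\|$ on $S_{Y^*}$, and perturbing $T$ moves these directions. In Sections \ref{sec:transport} and \ref{sec:ae} we therefore treat all directions at once. We add to $|T^*\xi|$ a small term, which is pointwise a seminorm in $\xi$, so that the resulting functional attains its norm for \emph{almost every} $\xi$ (Theorem \ref{thm:ae}). This term is the Lagrange multiplier of a maximization problem penalized by a Wasserstein distance, in the spirit of \cite{JKO}. The problem has a solution because of an entropy bound, obtained by the flow interchange technique of Matthes, McCann and Savar\'e \cite{MMS}. In Section \ref{sec:operators} we use Jensen's lemma from the theory of viscosity solutions to find a maximizing direction outside the exceptional null set, and we replace the seminorms by supporting linear maps.\smallskip

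Finally, in Section \ref{sec:renormings} we show that the dominated approximation of Theorem \ref{thm:main} holds for every lattice norm exactly when the lattice does not contain $c_0$ (Theorem \ref{thm:char}).

\section{Finite-rank operators on KB-spaces}\label{sec:KB}

Scalars may be real or complex, a complex Banach lattice being the complexification of a real one. Our reference for Banach lattices is \cite{Meyer}. A Banach lattice is a \emph{KB-space} if every norm bounded increasing sequence in it converges. This is equivalent to containing no subspace isomorphic to $c_0$, to containing no sublattice lattice isomorphic to $c_0$, and to weak sequential completeness \cite[Theorems 2.4.12 and 2.5.6]{Meyer}. KB-spaces are order continuous, and a lattice renorming of a KB-space is a KB-space.

We say that an operator $T$ on a Banach lattice $X$ is \emph{dominated} by $w\in X^*_+$ if $\|Tx\|\le w(|x|)$ for every $x\in X$. A finite-rank operator $\sum_i x_i^*\otimes y_i$ is dominated by $\sum_i\|y_i\|\,|x_i^*|$.

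\begin{thm}\label{thm:main}
Let $X$ be a KB-space, $Y$ a finite-dimensional normed space, and $T:X\to Y$ an operator dominated by $w\in X_+^*$. For every $\eps>0$ there is a norm-attaining operator $S:X\to Y$ such that $S-T$ is dominated by $\eps w$. In particular, norm-attaining operators are dense in $\mathcal L(X,Y)$.
\end{thm}

We record some consequences before turning to the proof.

\begin{cor}\label{cor:main}
Let $X$ be a KB-space and $Z$ a Banach space.
\begin{enumerate}[(i)]
\item Every finite-rank operator $T:X\to Z$ is a limit of norm-attaining operators with range contained in $T(X)$.
\item If $X^*$ or $Z$ has the approximation property, every compact operator from $X$ to $Z$ is a limit of norm-attaining operators of finite rank.
\item If $X$ and $Z$ are real Banach lattices and $T$ is positive, the approximating operators in (i) can be taken positive.
\end{enumerate}
\end{cor}
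\begin{proof}
For (i), take $Y=T(X)$ in Theorem \ref{thm:main}. Under the hypothesis of (ii), compact operators are limits of finite-rank ones.

For (iii), the cone $Y\cap Z_+$ contains $T(X_+)$, which spans $Y$. Hence there are $e\in Y$ and $r>0$ with $e+rB_Y\subset Z_+$. Let $w$ dominate $T$. The operator $T_1=T+\eps\, w\otimes e$ is dominated by a multiple of $w$, so there is a norm-attaining $S:X\to Y$ such that $S-T_1$ is dominated by $\eps r w$. For $x\ge0$ we get $Sx\in Tx+\eps w(x)(e+rB_Y)\subset Z_+$.
\end{proof}

Finite-rank lattice homomorphisms on a KB-space attain their norm without any perturbation \cite[Corollary 2.5]{BGHMT}. Positive operators behave differently.

\begin{example}
Let $T:L_1[0,\frac\pi2]\to\ell_2^2$ be given by $Tx=\int x(t)(\cos t,\sin t)\,dt$. For $\xi\ne0$, the function $|\xi_1\cos t+\xi_2\sin t|$ equals its supremum only on a finite set. Thus $T^*\xi$ does not attain its norm for any $\xi\neq0$, and neither does $T$.
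\end{example}

Every AL-space is an $\ell_1$-sum of $L_1$-spaces of finite measures. So we assume throughout that $(\Omega,\mu)$ is a disjoint union of finite measure spaces, and ``almost everywhere'' refers to each piece. Then $L_1(\mu)^*=L_\infty(\mu)$, and the real space $L_\infty(\mu)$ is Dedekind complete. A set $B\subset L_1(\mu)$ is \emph{solid} if $x\in B$ and $|y|\le|x|$ imply $y\in B$.

\begin{thm}\label{thm:solid}
Let $B$ be a non-empty bounded closed convex solid subset of $L_1(\mu)$ and let $Y$ be a finite-dimensional normed space. The operators $S$ for which $y\mapsto\|Sy\|$ attains its supremum on $B$ are dense in $\mathcal L(L_1(\mu),Y)$.
\end{thm}

This will be proved in Section \ref{sec:operators}. Let us see how it implies the main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $X$ is order continuous, $\{x: w(|x|)=0\}$ is a projection band, and $T$ vanishes on it. Band projections are contractive, so we may pass to the complementary band and assume that $w$ is strictly positive. The completion of $X$ under the norm $w(|\cdot|)$ is then a space $L_1(\mu)$, and $T$ extends to it.

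The order intervals of $X$ are weakly compact \cite[Theorem 2.4.2]{Meyer}, hence closed in $L_1(\mu)$. They are also dense in the corresponding intervals of $L_1(\mu)$. Therefore $X$ is an ideal of $L_1(\mu)$ and $B_X$ is solid there.

To see that $B_X$ is closed in $L_1(\mu)$, let $x_n\in B_X$ converge to $x$ in $L_1(\mu)$. We may assume that $x_n\to x$ almost everywhere. The functions $\inf_{m\ge n}|x_m|$ belong to $B_X$ and increase to $|x|$. They converge in $X$ because $X$ is a KB-space, so $x\in B_X$.

Now apply Theorem \ref{thm:solid} to $B=B_X$ and restrict the resulting operator to $X$.
\end{proof}

\begin{rem}\label{rem:sums}
Some lattices containing $c_0$ are covered as well. Suppose that $X$ has a net of band projections $P_\alpha$ onto KB-spaces such that $\|P_\alpha^*x^*-x^*\|\to0$ for every $x^*\in X^*$. This happens for every lattice renorming of a $c_0$-sum of KB-spaces. Then $TP_\alpha\to T$ for each finite-rank $T$, so Corollary \ref{cor:main} (i) holds for $X$.
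\end{rem}

\section{A transport functional on the sphere}\label{sec:transport}

Let $\Sigma$ be the unit sphere of a real Euclidean space of dimension $d+1\ge2$, with geodesic distance $\varrho$ and normalized surface measure $\sigma$. Let $P_t=e^{t\Delta}$ be its heat semigroup. Each $P_t$ is given by a symmetric Markov kernel, and $P_t\ell=e^{-dt}\ell$ whenever $\ell$ is the restriction of a linear function. For a probability density $u$ on $\Sigma$, put
$$
\Ent(u)=\int u\log u\,d\sigma,\qquad D(u)=\min_\gamma\int\varrho(\theta,p)^2\,d\gamma(\theta,p),
$$
where $\gamma$ ranges over the probability measures with marginals $u\sigma$ and $\sigma$. Thus $D(u)$ is the squared Wasserstein distance from $u\sigma$ to $\sigma$.

We need two known facts. The first is Kantorovich duality \cite[Theorem 5.10]{Vil}: for every $u$ there are $\varphi,\psi\in C(\Sigma)$ such that $D(u)=\int\varphi u\,d\sigma+\int\psi\,d\sigma$ and
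\begin{equation}\label{eq:potentials}
\varphi(\theta)=\min_p\bigl(\varrho(\theta,p)^2-\psi(p)\bigr),\qquad \psi(p)=\min_\theta\bigl(\varrho(\theta,p)^2-\varphi(\theta)\bigr).
\end{equation}
The second is the evolution variational inequality for the heat flow on a compact manifold of non-negative Ricci curvature \cite{DS,Erbar}. With $\sigma$ as the comparison measure, it reads $\frac12\frac{d}{dt}D(P_tu)\le-\Ent(P_tu)$ for almost every $t>0$. Since the entropy decreases along the flow, it gives
\begin{equation}\label{eq:EVI}
D(P_tu)+2t\Ent(P_tu)\le D(u),\qquad t>0.
\end{equation}

Let us call a function on $\Sigma$ \emph{sublinear} if its positively homogeneous extension is convex. Non-negative constants are sublinear, and so are sums and bounded suprema of sublinear functions.

\begin{lem}\label{lem:K}
There is a compact convex set $\mathcal K\subset C(\Sigma)$, invariant under the isometries of $\Sigma$, with the following properties.
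\begin{enumerate}[(i)]
\item If $\varphi\in\mathcal K$, then $|\varphi|\le\pi^2$ and $22-\varphi$ is sublinear.
\item For $u\in L_1(\sigma)$ put $W(u)=\max_{\varphi\in\mathcal K}\int\varphi u\,d\sigma$. If $u\ge0$ has integral $m>0$, then
$$
W(P_tu)+2t\int P_tu\,\log\frac{P_tu}{m}\,d\sigma\le W(u),\qquad t>0.
$$
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathcal K$ consist of the functions $\varphi$ which satisfy the conditions in (i) and are such that $\int\varphi u\,d\sigma\le D(u)$ for every probability density $u$. This set is closed, convex and invariant. It is compact because uniformly bounded sublinear functions are uniformly Lipschitz. By \eqref{eq:EVI} and homogeneity, it suffices to prove that $W(u)=D(u)$ for every probability density $u$.

Fix $u$ and take $\varphi,\psi$ as in \eqref{eq:potentials}. Adding opposite constants to them, we may assume that $\int\psi\,d\sigma=0$. Then $\int\varphi u\,d\sigma=D(u)$, and we must check that $\varphi\in\mathcal K$. Integrating the inequality $\varphi(\theta)+\psi(p)\le\varrho(\theta,p)^2$ gives $\int\varphi u'\,d\sigma\le D(u')$ for every probability density $u'$, and also $\varphi\le\pi^2$. The oscillation of $\psi$ is at most $\pi^2$, so $|\psi|\le\pi^2$ and $\varphi\ge-\pi^2$. Finally,
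$$
22-\varphi(\theta)=\max_p\bigl(22+\psi(p)-\varrho(\theta,p)^2\bigr),\qquad 22+\psi(p)\ge\pi^2+2.
$$
So it is enough to see that $a-\varrho(\cdot,p)^2$ is sublinear when $a\ge\pi^2+2$. The $2\pi$-periodic function given by $h(s)=a-s^2$ on $[-\pi,\pi]$ satisfies $h''+h\ge0$ as a distribution. Hence it is the support function of a planar convex body, which is symmetric about the first axis. Rotating this body about the axis, placed along $p$, we obtain a convex body with support function $a-\varrho(\cdot,p)^2$.
\end{proof}

\section{Almost everywhere norm attainment in $L_1$-spaces}\label{sec:ae}

From now on, $Y$ is a finite-dimensional normed space of real dimension $d+1\ge2$. We fix an inner product norm $\|\cdot\|_2\le\|\cdot\|$ on $Y^*$, Hermitian in the complex case, and let $\Sigma$ be its unit sphere.

\begin{thm}\label{thm:ae}
Let $C\subset L_1(\mu)_+$ be non-empty, bounded, closed and convex, let $\phi\in L_\infty(\mu;Y)$ and let $\eps>0$. There is a function $V:Y^*\times\Omega\to[0,\infty)$, measurable in the second variable, such that:
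\begin{enumerate}[(i)]
\item $V(\cdot,\omega)$ is a seminorm and $V(\xi,\omega)\le\eps\|\xi\|_2$, for every $\omega$;
\item for Lebesgue almost every $\xi\in Y^*$, the functional
$$
y\longmapsto\int\bigl(|\langle\phi(\omega),\xi\rangle|+V(\xi,\omega)\bigr)\,y(\omega)\,d\mu(\omega)
$$
attains its supremum on $C$.
\end{enumerate}
\end{thm}

We first set up the maximization problem. Let $\alpha=\eps/34$ and
$$
f(\theta,\omega)=|\langle\phi(\omega),\theta\rangle|+23\alpha,\qquad\theta\in\Sigma,\ \omega\in\Omega.
$$
We work in the real space $L_1(\sigma\otimes\mu)=L_1(\sigma;L_1(\mu))$, write $\iint$ for integration with respect to $\sigma\otimes\mu$, and put $\bar x=\int x(\theta,\cdot)\,d\sigma(\theta)$. The set
$$
\mathcal X=\{x\in L_1(\sigma\otimes\mu): x(\theta,\cdot)\in C\text{ for almost every }\theta\}
$$
is bounded, closed and convex. If $x\in\mathcal X$, then $\bar x\in C$. Moreover, $P_tx\in\mathcal X$ and $\overline{P_tx}=\bar x$, where $P_t$ acts on the variable $\theta$. With $W$ as in Lemma \ref{lem:K}, define
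$$
\mathcal W(x)=\int_\Omega W\bigl(x(\cdot,\omega)\bigr)\,d\mu(\omega),\qquad \mathcal J(x)=\iint fx-\alpha\mathcal W(x).
$$
The functional $\mathcal W$ is sublinear and Lipschitz on $L_1(\sigma\otimes\mu)$, so $\mathcal J$ is concave and Lipschitz. Finally, let
$$
J(z)=\sup\{\mathcal J(x):x\in\mathcal X,\ \bar x=z\},\qquad z\in C.
$$
This is a bounded function on $C$. Although $\mathcal X$ need not be weakly compact, we have the following.

\begin{lem}\label{lem:compact}
The function $J$ is upper semicontinuous on $C$, and the supremum defining $J(z)$ is attained for every $z\in C$.
\end{lem}
\begin{proof}
For $x\in\mathcal X$ put $\mathcal H(x)=\iint x\log(x/\bar x)\in[0,\infty]$, the integrand being $0$ where $x$ vanishes. Since $P_t|\ell|\ge|P_t\ell|=e^{-dt}|\ell|$ for linear $\ell$, we have $P_tf\ge e^{-dt}f$. By the symmetry of $P_t$,
$$
\iint f\,P_tx=\iint (P_tf)\,x\ge\iint fx-Kt,\qquad K=d\,\|f\|_\infty\sup_{y\in C}\|y\|_1.
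$$
Applying Lemma \ref{lem:K} (ii) to each $x(\cdot,\omega)$ and integrating over $\Omega$, we obtain
\begin{equation}\label{eq:smoothing}
\mathcal J(P_tx)\ge\mathcal J(x)-Kt+2\alpha t\,\mathcal H(P_tx),\qquad x\in\mathcal X,\ t>0.
\end{equation}

Let $z_n\to z$ in $C$. Choose $x_n\in\mathcal X$ with $\bar x_n=z_n$ and $\mathcal J(x_n)\ge J(z_n)-\frac1n$, and put $y_n=P_{1/n}x_n$. Then $\bar y_n=z_n$, so $\mathcal J(y_n)\le J(z_n)$. Hence \eqref{eq:smoothing} gives
\begin{equation}\label{eq:bounds}
\mathcal H(y_n)\le\frac{K+1}{2\alpha},\qquad \mathcal J(y_n)\ge J(z_n)-\frac{K+1}{n}.
\end{equation}
The function $y_n\log(y_n/z_n)$ is bounded below by $-z_n$ everywhere, and by $y_n\log N$ on the set where $y_n>Nz_n$. Therefore, for every $N>1$,
$$
\iint(y_n-Nz)^+\le\frac{\mathcal H(y_n)+\|z_n\|_1}{\log N}+N\|z_n-z\|_1.
$$
Choosing first $N$ and then $n_0$, we can make this arbitrarily small for all $n\ge n_0$. The order intervals $[0,Nz]$ of $L_1(\sigma\otimes\mu)$ are weakly compact, so $(y_n)$ is relatively weakly compact.

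Pass to a subsequence along which $J(z_n)$ tends to its upper limit and $y_n$ converges weakly to some $x$. Then $x\in\mathcal X$ and $\bar x=z$. As $\mathcal J$ is weakly upper semicontinuous, \eqref{eq:bounds} yields
$$
J(z)\ge\mathcal J(x)\ge\limsup_nJ(z_n).
$$
This proves the first assertion. The constant sequence $z_n=z$ gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ae}]
By Lemma \ref{lem:compact} and Ekeland's variational principle \cite{Ek}, there is $z\in C$ such that
$$
J(z')\le J(z)+\alpha\|z'-z\|_1,\qquad z'\in C.
$$
Take $x\in\mathcal X$ with $\bar x=z$ and $\mathcal J(x)=J(z)$. The compact group of unimodular scalars acts on $\Sigma$ by isometries, and this action preserves $f$, $\mathcal X$, $\mathcal W$ and the map $y\mapsto\bar y$. Since $\mathcal J$ is concave, we may replace $x$ by its average and assume that $x$ is invariant.\smallskip

By the choice of $z$, the point $x$ maximizes $\iint fy-\alpha p(y)$ over $y\in\mathcal X$, where
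$$
p(y)=\mathcal W(y)+\|\bar y-z\|_1.
$$
The function $p$ is convex and continuous on the whole space. By the sum rule for subdifferentials, $p$ has a subgradient $\Lambda\in L_\infty(\sigma\otimes\mu)$ at $x$ such that
\begin{equation}\label{eq:max}
x\text{ maximizes }\iint(f-\alpha\Lambda)\,y\text{ over }y\in\mathcal X.
\end{equation}
For every $y\in L_1(\sigma\otimes\mu)$ we have
$$
\iint\Lambda y\le p(x+y)-p(x)\le\mathcal W(y)+\|\bar y\|_1.
$$
Apply this to $y(\theta,\omega)=u(\theta)\mathbf 1_A(\omega)$, with $\mu(A)<\infty$ and $u$ in a countable dense subset of $L_1(\sigma)$. It follows that, for almost every $\omega$,
$$
\int\Lambda(\theta,\omega)u(\theta)\,d\sigma(\theta)\le W(u)+\Bigl|\int u\,d\sigma\Bigr|\quad\text{for all }u\in L_1(\sigma).
$$
The right-hand side is the support function of $\mathcal K+[-1,1]$, a convex and weak$^*$ compact subset of $L_\infty(\sigma)$. So $\Lambda(\cdot,\omega)$ agrees almost everywhere with a member of this set. Replacing $\Lambda$ by $\lim_nP_{1/n}\Lambda$, and by $0$ for the exceptional $\omega$, we may assume that $\Lambda(\cdot,\omega)\in\mathcal K+[-1,1]$ for every $\omega$.

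Since $x$ is invariant, \eqref{eq:max} also holds for each translate of $\Lambda$ by a unimodular scalar, and hence for their average. Thus we may assume in addition that $\Lambda$ is invariant.\smallskip

Define $V=\alpha(23-\Lambda)$ on $\Sigma\times\Omega$, and extend it to $Y^*\times\Omega$ by positive homogeneity. If $\varphi\in\mathcal K$ and $|c|\le1$, then $23-\varphi-c=(22-\varphi)+(1-c)$ is sublinear and takes values in $[0,34]$. Together with invariance, this proves (i).

To prove (ii), put $F(\xi)=|\langle\phi,\xi\rangle|+V(\xi,\cdot)$ and $H(\xi)=\sup_{y\in C}\int F(\xi)y\,d\mu$. On $\Sigma$ we have $F=f-\alpha\Lambda$. The map $F:\Sigma\to L_\infty(\mu)$ is Lipschitz, so using step functions on fine partitions of $\Sigma$ we see that
$$
\sup_{y\in\mathcal X}\iint Fy=\int H\,d\sigma.
$$
By \eqref{eq:max}, $\iint Fx=\int H\,d\sigma$. On the other hand, $\int F(\theta)x(\theta,\cdot)\,d\mu\le H(\theta)$ for almost every $\theta$. Hence equality holds for almost every $\theta$, that is, $F(\theta)$ attains its supremum on $C$ at $x(\theta,\cdot)$. Homogeneity gives (ii).
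\end{proof}

\section{From seminorms to operators}\label{sec:operators}

The maximum of a seminorm on $S_{Y^*}$ may well be attained only inside a given null set. The next lemma shows that a small change avoids this. Its proof combines an inf-convolution with the argument behind Jensen's lemma \cite[Lemma A.3]{CIL}, which we reproduce.

\begin{lem}\label{lem:contact}
Let $H$ be a seminorm on $Y^*$, let $G\subset Y^*$ have full Lebesgue measure, and let $\delta>0$. There are a linear map $R:Y^*\to Y^*$, a vector $b\in Y$ and $\xi_0\in S_{Y^*}$ such that $\|R-I\|<\delta$, $\|b\|<\delta$, $R\xi_0\in G$, and
$$
H(R\xi)-\re\langle b,R\xi\rangle\le H(R\xi_0)-\re\langle b,R\xi_0\rangle,\qquad\xi\in S_{Y^*}.
$$
\end{lem}
\begin{proof}
For $M>0$, to be chosen later, define
$$
u(\eta)=H(\eta)-M\min_{\xi\in S_{Y^*}}\frac{\|\eta-\xi\|_2^2}{\|\xi\|_2^2},\qquad\eta\in Y^*.
$$
There is $L>0$ such that $u+\frac L2\|\cdot\|_2^2$ is convex, and $u(\eta)/\|\eta\|_2\to-\infty$ as $\|\eta\|_2\to\infty$. For $b\in Y$ write $b(\eta)=\re\langle b,\eta\rangle$. Each function $u-b$ attains its maximum. Let $E$ be the set of points maximizing $u-b$ for some $b$ with $\|b\|<\delta$. We claim that $E$ is not a null set.

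Suppose that $\eta_i$ maximizes $u-b_i$ for $i=1,2$. As $u+\frac L2\|\cdot\|_2^2$ has a subgradient at $\eta_1$, and $u$ is touched from above there by an affine function of slope $b_1$, we have
$$
u(\eta)\ge u(\eta_1)+b_1(\eta-\eta_1)-\tfrac L2\|\eta-\eta_1\|_2^2,\qquad\eta\in Y^*.
$$
We also have
$$
u(\eta)\le u(\eta_2)+b_2(\eta-\eta_2)\le u(\eta_1)+b_1(\eta_2-\eta_1)+b_2(\eta-\eta_2).
$$
Therefore $(b_1-b_2)(\eta-\eta_2)\le\frac L2\|\eta-\eta_1\|_2^2$ for all $\eta$. Letting $\eta$ range over the Euclidean sphere with center $\eta_2$ and radius $r>\|\eta_1-\eta_2\|_2$, we find that $b_1-b_2$ has Euclidean norm at most $2Lr$. Thus $\eta_i\mapsto b_i$ is a well-defined Lipschitz map from $E$ onto a ball of the same dimension, and the claim follows.\smallskip

Choose $\eta_0\in E\cap G$, with corresponding vector $b$, and let $\xi_0$ attain the minimum in the definition of $u(\eta_0)$. Put $r=\|\eta_0-\xi_0\|_2/\|\xi_0\|_2$. Comparing the values of $u-b$ at $\eta_0$ and $\xi_0$ gives
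$$
Mr^2\le(H-b)(\eta_0)-(H-b)(\xi_0)\le cr,
$$
where $c$ does not depend on $M$. Hence $r\le c/M$. Let $R-I$ be the linear map which sends $\xi_0$ to $\eta_0-\xi_0$ and vanishes on the orthogonal complement of $\xi_0$. Its Euclidean operator norm is $r$, so $\|R-I\|<\delta$ if $M$ is large enough. For $\xi\in S_{Y^*}$ we have $\|R\xi-\xi\|_2\le r\|\xi\|_2$, whence
$$
(H-b)(R\xi)-Mr^2\le(u-b)(R\xi)\le(u-b)(\eta_0)=(H-b)(R\xi_0)-Mr^2.\qedhere
$$
\end{proof}

The vector $b$ makes the maximization problem affine. A rank-one correction restores linearity.

\begin{lem}\label{lem:recenter}
Let $B$ be a bounded absolutely convex subset of a Banach space $X$, let $U:X\to Y$ be an operator, $b\in Y$ and $0<\eps\le\frac12$. Suppose that $\rho=\sup_{y\in B}\|Uy-b\|$ is positive and is attained at $x\in B$, and that $\|b\|\le\eps\rho$. Then there is an operator $S:X\to Y$ with $\|S-U\|\le5\eps\|U\|$ such that $y\mapsto\|Sy\|$ attains its supremum on $B$ at $x$.
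\end{lem}
\begin{proof}
Put $v=Ux-b$ and take $\xi\in S_{Y^*}$ with $\xi(v)=\rho$. For $y\in B$,
$$
\re\xi(Uy)\le\rho+\re\xi(b)=\re\xi(Ux).
$$
As $B$ is balanced, $m=\xi(Ux)$ is real and equals $\sup_B|U^*\xi|$. Also, $m\ge\rho/2$. Let $\lambda=U^*\xi/m$ and
$$
Sy=(1-\eps)\bigl(Uy-\lambda(y)b\bigr)+\eps\lambda(y)v,\qquad y\in X.
$$
Then $Sx=v$. To estimate $\|Sy\|$ for $y\in B$, we may multiply $y$ by a unimodular scalar and assume that $\lambda(y)\in[0,1]$. In that case
\begin{align*}
\|Sy\|&\le(1-\eps)\|Uy-b\|+(1-\lambda(y))\|b\|+\eps\lambda(y)\rho\\
&\le(1-\eps)\rho+(1-\lambda(y))\eps\rho+\eps\lambda(y)\rho=\rho=\|Sx\|.
\end{align*}
Finally, $\|\lambda\|\le2\|U\|/\rho$, so $\|S-U\|\le\eps\|U\|+\|\lambda\|(\|b\|+\eps\rho)\le5\eps\|U\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:solid}]
If $Y=\R$, the statement is the Bishop--Phelps theorem for bounded closed convex sets \cite{BP}. So assume that $Y$ has real dimension at least two. Let $T:L_1(\mu)\to Y$ be an operator, and write $Ty=\int y\phi\,d\mu$ with $\phi\in L_\infty(\mu;Y)$. We may assume that $\tau=\sup_{y\in B}\|Ty\|>0$.

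Fix $0<\eps\le\frac12$ and let $V$ be given by Theorem \ref{thm:ae} for $C=B\cap L_1(\mu)_+$. Put
$$
F(\xi)=|\langle\phi,\xi\rangle|+V(\xi,\cdot),\qquad H(\xi)=\sup_{y\in C}\int F(\xi)y\,d\mu.
$$
Then $H$ is a seminorm, and the set $G$ of those $\xi$ for which the supremum is attained has full measure. Take $R$, $b$ and $\xi_0$ from Lemma \ref{lem:contact}, with $\delta=\eps\min\{1,\tau/4\}$. Let $\eta=R\xi_0\in G$, and choose $x_0\in C$ with $\int F(\eta)x_0\,d\mu=H(\eta)$.\smallskip

We now linearize $V$ at $\eta$. The map $\xi\mapsto V(\xi,\cdot)$ is sublinear with values in the Dedekind complete lattice $L_\infty(\mu;\R)$. By the Hahn--Banach--Kantorovich theorem \cite[Theorem 1.25]{AB}, there is a real-linear map $A\le V$ with $A\eta=V(\eta,\cdot)$. In the complex case, replace $A\xi$ by $A\xi-iA(i\xi)$. In either case we obtain $q\in L_\infty(\mu;Y)$ such that, almost everywhere,
$$
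|\langle q,\xi\rangle|\le V(\xi,\cdot)\quad(\xi\in Y^*),\qquad\langle q,\eta\rangle=V(\eta,\cdot).
$$
In particular, $\|q\|_\infty\le\eps$. Choose a measurable function $\zeta$ with $|\zeta|=1$ and $\langle\phi,\eta\rangle=\zeta|\langle\phi,\eta\rangle|$, and define
$$
T_1y=\int y\,(\phi+\zeta q)\,d\mu,\qquad x=\zeta^{-1}x_0.
$$
Then $\|T_1-T\|\le\eps$, and $x\in B$ by solidity. Moreover, $|\langle\phi+\zeta q,\xi\rangle|\le F(\xi)$ for all $\xi$, and $\langle\phi+\zeta q,\eta\rangle=\zeta F(\eta)$. Since $|y|\in C$ for $y\in B$, it follows that
$$
|\langle T_1y,\xi\rangle|\le H(\xi)\quad(y\in B,\ \xi\in Y^*),\qquad\langle T_1x,\eta\rangle=H(\eta).
$$
Consequently, for $y\in B$ and $\xi\in S_{Y^*}$,
\begin{align*}
\re\langle T_1y-b,R\xi\rangle&\le H(R\xi)-\re\langle b,R\xi\rangle\\
&\le H(\eta)-\re\langle b,\eta\rangle=\re\langle T_1x-b,R\xi_0\rangle.
\end{align*}
With $U=R^*T_1$, this says that $\|Uy-R^*b\|$ attains its supremum $\rho$ on $B$ at $x$.

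We have $\|U-T\|\le\eps(\|T\|+2)$. Since $B$ is symmetric and bounded, for small $\eps$ we get $\rho\ge\sup_B\|Uy\|\ge\tau/2$, and then $\|R^*b\|\le2\delta\le\eps\rho$. Lemma \ref{lem:recenter} provides an operator $S$ which attains its supremum on $B$ and satisfies $\|S-U\|\le5\eps\|U\|$. As $\eps$ is arbitrarily small, the proof is complete.
\end{proof}

\section{Lattice renormings and a characterization of KB-spaces}\label{sec:renormings}

If $w$ is a real-valued lattice homomorphism, every functional $g$ with $|g-w|\le\frac12w$ is a non-zero multiple of $w$. So condition (iii) below extends to all positive functionals the property studied in \cite[Theorem 5.6]{BGHMT}, namely that lattice homomorphisms attain their norm under every lattice renorming.

\begin{thm}\label{thm:char}
For a Banach lattice $X$ the following are equivalent.
\begin{enumerate}[(i)]
\item $X$ is a KB-space.
\item Every lattice renorming of $X$ satisfies the conclusion of Theorem \ref{thm:main} for all $Y$, $w$, $T$ and $\eps$.
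\item For every lattice renorming of $X$ and every $w\in X^*_+$, there is a norm-attaining $g\in X^*$ with $|g-w|\le\frac12w$.
\end{enumerate}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii) is Theorem \ref{thm:main}, and (ii)$\Rightarrow$(iii) is the case $T=w$.\medskip

(iii)$\Rightarrow$(i): If $g$ attains its norm at $x$, then $|g|$ attains its norm at $|x|$. Assuming that $X$ is not a KB-space, it is therefore enough to find a lattice renorming and $w>0$ such that no $g$ with $\frac12w\le g\le\frac32w$ attains its norm at a positive vector. We may take real scalars.

Given a normalized disjoint sequence $(e_n)$ in $X_+$, choose positive $\psi_n\in B_{X^*}$ with $\psi_n(e_n)=1$. The formula
$$
e_n^*(x)=\sup_k\psi_n(x\wedge ke_n),\qquad x\ge0,
$$
defines positive functionals $e_n^*\le\psi_n$ with $e_n^*(e_m)=\delta_{nm}$. Recall that $X$ is order continuous if and only if its order bounded disjoint sequences are norm null \cite[Theorem 2.4.2]{Meyer}.\smallskip

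Suppose first that $X$ is not order continuous. Here we adapt the renorming used in \cite[Theorem 5.6]{BGHMT}. We can take $(e_n)$ bounded above by some $e$. Let $w$ be a weak$^*$ cluster point of $(e_n^*)$, so that $w(e)\ge1$ and $w(e_n)=0$ for all $n$, and put
$$
|||x|||=\|x\|+\sum_n2^{-n}e_n^*(|x|).
$$
Assume that $g$, with $\frac12w\le g\le\frac32w$, attains its norm at $x\ge0$. Then $w(x)>0$, so $e_n^*(x)>0$ for some $n$, and $e_n^*(x\wedge ke_n)>0$ for some $k$. The vector $x'=x-x\wedge ke_n$ satisfies $g(x')=g(x)$ and $|||x'|||<|||x|||$, which is impossible.\smallskip

Suppose now that $X$ is order continuous. Since it is not a KB-space, we can take $(e_n)$ equivalent to the basis of $c_0$. For $x\ge0$ and any integers $k_n\geq1$, the sequence $(x\wedge k_ne_n)$ is disjoint and order bounded, hence norm null. It follows that $e_n^*(x)\to0$. Put $w=\sum_n2^{-n}e_n^*$, and let $|||\cdot|||$ be the equivalent lattice norm whose unit ball is the closure of
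$$
B_X+\{x:|x|\le e_1+\dots+e_N\text{ for some }N\}.
$$
The dual norm of a positive functional $g$ is $|||g|||=\|g\|+\sum_ng(e_n)$. Assume that $g\ge\frac12w$ attains its norm at $x\ge0$. For $t=2^{-n-1}$ we have $0\le g-te_n^*\le g$, and so
$$
|||g|||-te_n^*(x)=(g-te_n^*)(x)\le|||g-te_n^*|||\le|||g|||-t.
$$
Thus $e_n^*(x)\ge1$ for every $n$, a contradiction.
\end{proof}

Theorem \ref{thm:char} concerns dominated approximation. Approximation in norm may still be possible in lattices containing $c_0$, as Remark \ref{rem:sums} shows. For general lattices of this kind our argument only produces a maximizer in the closure of $B_X$ in $L_1(\mu)$, and we do not know the answer to the following.

\begin{question}
Is every finite-rank operator on an order continuous Banach lattice a limit of norm-attaining operators?
\end{question}

\end{document}
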